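\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Orbifolds of Nikulin type and squares of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every projective orbifold of Nikulin type has a generically finite
symplectic correspondence with the square of a K3 surface. In particular it is
surface decomposable, it has a triangle variety and it is covered by Lagrangian
surfaces. For this deformation class, with an arbitrary polarization, this
settles a question of Voisin and a conjecture of O'Grady. The proof realizes
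these orbifolds as fixed loci of symplectic involutions on sixfolds and
constructs rational curves on the resolved quotients.
\end{abstract}

\maketitle

In \cite{Vo1} Voisin asked whether the Darboux normal form of a holomorphic
symplectic form has a global algebraic version. She calls a projective variety of
dimension $2n$ {\it surface decomposable} if it shares a generically finite cover
with a product of $n$ surfaces, in such a way that its holomorphic two forms
become sums of two forms coming from the factors. Her question is whether all
projective hyperk\"ahler manifolds have this property. A positive answer would
imply O'Grady's conjecture that they are covered by Lagrangian subvarieties
(cf.\ \cite{Vo2}). The Hilbert schemes of a K3 surface are obviously
decomposable, but the surface is lost when one deforms them to Picard number one.
The decompositions found in \cite{Vo1} in Picard number one come from explicit
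projective models, one polarized family at a time.

Both problems make sense for irreducible symplectic orbifolds. Here we solve them
for the orbifolds {\it of Nikulin type}. A symplectic involution of a fourfold of
$K3^{[2]}$-type fixes a K3 surface and $28$ points. Blowing up the image of the
surface in the quotient gives an orbifold with $28$ singular points
(cf.\ \cite{Fu2}, \cite{Me1}), and an orbifold of Nikulin type is a deformation
of it. The projective ones form infinitely many families of dimension thirteen,
see \cite{CGKK} for an explicit one. The very general member of such a family has
Picard number one, so it has neither an exceptional divisor nor a Lagrangian
fibration. Our main results are the following.

\bigskip

{\bf Theorem \ref{main}}.
Let $Y$ be a projective orbifold of Nikulin type, with symplectic form
$\sigma_Y$. Then there are a projective K3 surface $S$ of Picard number at least
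seven, a smooth projective fourfold $\Gamma$ and generically finite surjective
morphisms $\phi:\Gamma\to Y$, $\psi:\Gamma\to S\times S$ such that
$$
\phi^*\sigma_Y=\psi^*(a\,pr_1^*\sigma_S+b\,pr_2^*\sigma_S)\qquad(a,b\in\CC^*).
$$

\bigskip

{\bf Corollary \ref{corollary}}.
A projective orbifold of Nikulin type is surface decomposable, it is covered by
Lagrangian surfaces and by algebraically coisotropic divisors, and it has a
triangle variety.

\bigskip

In the first section we recall the Prym orbifold of Markushevich and Tikhomirov
\cite{MT}. It is fixed by a symplectic involution $\kappa$ of a singular sixfold
$M$, which has a resolution $X$ of $K3^{[3]}$-type (for related constructions see
\cite{Ca}). We compare the cohomology lattices and find that all small
deformations of the orbifold are again such fixed loci. When the orbifold has
Picard number one, $X$ still has Picard number eight, and this is where the K3
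surface comes from.

To pass from $X$ to the fixed locus we need a divisor in $X$ whose symplectic
reduction is the fixed locus. We obtain it in sections two and three from
rational curves on a partial resolution of $M/\kappa$. As in the argument of
Bogomolov and Mumford \cite{MM}, we glue curves on a special fibre and deform the
union. The dimension count for this is the one of \cite{AV} and \cite{CMP}, see
also \cite{LMP} for singular varieties. One of our curves is the quotient of an
elliptic curve, the other is a component of a curve provided by a theorem of
Charles, Mongardi and Pacienza \cite{CMP}.

In the last section we relate $X$ to the Hilbert cube of a K3 surface by means of
a twisted Jacobian fibration (cf.\ \cite{Ma2}, \cite{BM}, \cite{HM}), and we
extend the resulting correspondence to all periods. For this we use Menet's
Torelli theorem and the monodromy group determined by Brandhorst, Menet and
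Muller. We work over $\CC$.

\section{Orbifolds of Nikulin type as fixed loci}

\subsection{Periods and monodromy}\label{torelli}
We write $(x,y)$ for the bilinear form of a lattice $L$ and we put $x^2=(x,x)$.
The dual lattice is $L^*\subset L_\QQ$. Deformations of singular spaces are
always locally trivial. We use the following results on an orbifold $Y$ of
Nikulin type.
\begin{enumerate}
\item With the Beauville-Bogomolov form one has (\cite{Me1})
$$
H^2(Y,\ZZ)\cong U(2)^3\oplus E_8(-1)\oplus\langle-2\rangle^2,\qquad
\int_Y\alpha^4=6(\alpha,\alpha)^2.
$$
\item The period map is a local isomorphism. On each connected component of the
moduli space of marked orbifolds it is surjective, and two orbifolds in the same
fibre are bimeromorphic (\cite{Me2}).
\item The monodromy group is the group $O^+$ of isometries which preserve the
orientation of the positive three-spaces (\cite[Theorem 1.1]{BMM}, see also
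\cite{Na}). So $O^+$ preserves each of these components.
\end{enumerate}

\subsection{The Prym orbifold}\label{prym}
Let $\rho:S_0\to\Sigma$ be the double cover of a Del Pezzo surface of degree two,
branched along a smooth curve in $|-2K_\Sigma|$. Let $\tau$ be the covering
involution of the K3 surface $S_0$ and let $H=\rho^*(-K_\Sigma)$, so $H^2=4$. The
periods of these surfaces fill an open subset of a twelve dimensional domain. We
choose the period outside a countable union of proper real analytic subsets, in
such a way that
$$
NS(S_0)=\rho^*Pic(\Sigma)\cong\langle2\rangle\oplus\langle-2\rangle^7
$$
and that the real plane spanned by the real and imaginary parts of the period
contains no non-zero rational vector.

Let $M$ be the moduli space of $H$-semistable sheaves on $S_0$ with Mukai vector
$v=(0,H,-2)$. It is a projective symplectic sixfold, and the fibre of the support
map $M\to|H|\cong\PP^3$ over a smooth curve $C$ is the Jacobian $J(C)$. The
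following is proved in \cite{MT}, see in particular Theorem 3.4 there.
\begin{enumerate}
\item The singular points of $M$ are the $28$ points
$\cO_{C_i}(-2)\oplus\cO_{C_i'}(-2)$, where the smooth rational curves $C_i,C_i'$
are the pull-backs of the $56$ lines on $\Sigma$ and $C_i+C_i'\in|H|$. At these
points $M$ is locally the contraction of the zero section of $T^*\PP^3$.
\item There is a symplectic involution $\kappa$ of $M$, covering the action of
$\tau$ on $|H|$, which sends a line bundle $F$ on a smooth curve to
$\tau^*F^{-1}$. Its fixed locus consists of an irreducible fourfold $Y_0$ and
finitely many other points.
\item The fourfold $Y_0$ has a singularity $\CC^4/\pm1$ at each of the $28$
points and it is smooth elsewhere. It maps onto the plane
$\rho^*|-K_\Sigma|\subset|H|$. The fibre over a general $C$ in this plane is the
Prym surface $P\subset J(C)$, on which the theta class $\Theta$ has type $(1,2)$.
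\end{enumerate}
The fourfold $Y_0$ is an orbifold of Nikulin type (\cite[Proposition 3.12]{MR}).

\subsection{The cohomology of $M$}\label{cohomology}
Replacing $H$ by a general polarization close to it, we get a moduli space $X$
of $K3^{[3]}$-type and a resolution $X\to M$ which contracts $28$ copies of
$\PP^3$. One has $H^2(X,\ZZ)=v^\perp$ in the Mukai lattice of $S_0$ (\cite{Y1}),
whose form is
$$
((r,c,s),(r',c',s'))=cc'-rs'-r's.
$$
We always identify $H_2(X,\ZZ)$ with $H^2(X,\ZZ)^*\subset H^2(X,\QQ)$. The class
$\ell_i$ of a line in the $i$-th copy of $\PP^3$ is proportional to
$(0,C_i-C_i',0)$ (cf.\ \cite{BM}), and these classes span a negative definite
space of dimension seven. As $H^1(\PP^3,\ZZ)=0$, the pull-back identifies
$H^2(M,\ZZ)$ with
$$
\Lambda:=\{\alpha\in H^2(X,\ZZ):\;(\alpha,\ell_i)=0\ \text{for all}\ i\,\}.
$$
So $\Lambda$ is the orthogonal complement, in the Mukai lattice, of the primitive
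sublattice
$$
\{(0,c,-cH/2):\;c\in NS(S_0)\}\;\cong\;NS(S_0).
$$
Thus $\Lambda$ has signature $(3,13)$ and discriminant group $(\ZZ/2\ZZ)^8$. We
write $\Lambda^\perp$ for its complement in $H^2(X,\ZZ)$. As $\Lambda$ is
primitive, the orthogonal projection
$$
p:H_2(X,\ZZ)\lra\Lambda^*
$$
is surjective.

Let $f=\pm(0,0,1)\in\Lambda$ be the pull-back of the hyperplane class of $|H|$.
Since $H^2(S_0,\ZZ)$ is unimodular, it contains an $x$ with $xc=-cH/2$ for all
$c\in NS(S_0)$. Then $(1,x,0)\in\Lambda$, hence $(f,\Lambda)=\ZZ$. The
determinant line bundle defined by a class of rank $r$ has class $\pm r\Theta$ on
the Jacobian of a smooth $C\in|H|$. An ample class fixes the sign, and we get
\begin{equation}\label{theta}
\alpha_{|J(C)}=(\alpha,f)\,\Theta\qquad(\alpha\in H^2(X,\ZZ)).
\end{equation}

\subsection{Lemma}\label{action}
The birational involution $\kappa$ of $X$ acts as $+1$ on $\Lambda$ and as $-1$
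on $\Lambda^\perp$.

\ts
As $\kappa$ is symplectic, it is trivial on the transcendental lattice, which has
rank $14$. The orthogonal complement of this lattice in $\Lambda_\QQ$ is spanned
by $f$ and a $\kappa$-invariant ample class of $M$. So $\kappa$ is trivial on
$\Lambda$.

Each singular point of $M$ is fixed by $\kappa$. Its local class group is $\ZZ$,
by the degree on $\ell_i$, so $\kappa_*\ell_i=\pm\ell_i$. If the sign were
positive, $\kappa$ would locally preserve a relatively ample class, and thus it
would lift to an involution of a neighbourhood of the corresponding $\PP^3$ in
$X$. The strict transform of $Y_0$ would there be a component of the fixed locus
of a symplectic involution, hence smooth and symplectic. But $\CC^4/\pm1$ is
terminal and $\QQ$-factorial, so it has no crepant resolution. Thus
$\kappa_*\ell_i=-\ell_i$ for all $i$.
\qed

\subsection{Deformations}\label{deformations}
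By \cite[section 4]{BL}, the base $\Delta$ of the universal locally trivial
deformation of $M$ is smooth, and it is the locus in the deformation space of $X$
where $\Lambda^\perp$ remains of type $(1,1)$. Over $\Delta$ the resolution
deforms to resolutions $X_t\to M_t$, $t\in\Delta$, again with three dimensional
exceptional locus. The period map identifies $\Delta$ with a small ball in the
$14$-dimensional domain
$$
\Omega=\{\omega\in\PP(\Lambda_\CC):\;\omega^2=0,\;(\omega,\bar\omega)>0\},
$$
and we denote the base point by $0$. For a non-zero $\gamma\in\Lambda_\QQ$ we put
$\Delta_\gamma=\Delta\cap\gamma^\perp$, which is empty or smooth of dimension
$13$. If $\gamma^2>0$ and $t\in\Delta_\gamma$, then $X_t$ is projective
(\cite{Hu1}).

By Lemma \ref{action} the involution $\kappa$ acts trivially on $\Delta$. Hence
it extends to a fibrewise symplectic involution of the family, which we still
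call $\kappa$, and Lemma \ref{action} holds for all $X_t$. The coordinate vector
fields of $\Delta$ lift locally to the total space. Averaging the lifts over
$\kappa$ and integrating them, we see that the family is locally trivial in an
equivariant way. So the fixed locus in $M_t$ consists of a deformation $Y_t$ of
$Y_0$ and finitely many other points. The symplectic form of $M_t$ restricts to
the one of $Y_t$.

\subsection{Proposition}\label{restriction}
The restriction $r:\Lambda=H^2(M_t,\ZZ)\to H^2(Y_t,\ZZ)$ is an isometry of
lattices. With this marking the period of $Y_t$ is $t$. In particular, every
small deformation of $Y_0$ is one of the $Y_t$.

\ts
The quadratic form $\alpha\mapsto(r\alpha,r\alpha)$ vanishes on the open subset
$\Delta$ of the quadric $\omega^2=0$. Hence it is equal to $\mu(\alpha,\alpha)$
for a constant $\mu$, and an ample class on $M$ shows that $\mu>0$. We compute an
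intersection number on $Y_0$ in two ways, with the Fujiki relation in
\ref{torelli}(1) and with (\ref{theta}):
$$
4\mu^2(\alpha,f)^2=\int_{Y_0}\alpha\cup\alpha\cup f\cup f
=(\alpha,f)^2\int_P\Theta^2=4(\alpha,f)^2.
$$
So $\mu=1$. Both lattices have rank $16$ and discriminant group of order $2^8$,
hence $r$ is bijective. The remaining statements follow from \ref{deformations}
and \ref{torelli}(2).
\qed

\subsection{The resolved quotient}\label{quotient}
Let $M_t^\circ\subset M_t$ be the complement of the singular points and of the
isolated fixed points of $\kappa$, and let $Y_t^\circ=Y_t\cap M_t^\circ$. We also
view $M_t^\circ$ as an open subset of $X_t$, with complement of dimension three.
Blowing up $Y^\circ_t$ and dividing by the involution we get a diagram
$$
\begin{array}{ccc}
M_t^\circ&\stackrel{\beta}{\longleftarrow}&\tilde M_t\\
\downarrow&&\phantom{\pi}\downarrow\pi\\
M_t^\circ/\kappa&\longleftarrow&N_t.
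\end{array}
$$
As $Y_t^\circ$ has codimension two, $N_t$ is a smooth symplectic sixfold, and the
symplectic forms of $M_t^\circ$ and $N_t$ have the same pull-back to
$\tilde M_t$. The branch divisor $E_t\subset N_t$ of $\pi$ is a $\PP^1$-bundle
over $Y_t^\circ$, and the restriction of the symplectic form to $E_t$ is the
pull-back of $\sigma_{Y_t}$. The $N_t$ are the fibres of a smooth, non-proper,
family $\cN\to\Delta$. If $X_t$ is projective, then $N_t$ is quasi-projective. It
is not uniruled, since the invariant volume form of $X_t$ descends to any smooth
projective model of $N_t$.

For a compact $1$-cycle $C$ on $N_t$ the cycle $\beta_*\pi^*C$ is invariant. By
Lemma \ref{action} we can therefore define
$$
\cl(C):=\tfrac12\,[\beta_*\pi^*C]\;\in\Lambda_\QQ.
$$
This class is constant in families, and it is zero for a fibre of $E_t$. If
$T\subset M_t^\circ$ is a compact irreducible curve with $\kappa(T)\neq T$, its
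strict transform maps birationally onto a curve $T'\subset N_t$ and
$\cl(T')=p[T]$.

\subsection{Lemma}\label{parity}
Let $T\subset M_t^\circ$ be a compact irreducible rational curve, not contained
in $Y_t$, with $\kappa(T)=T$. Then $p[T]\in2\Lambda^*$.

\ts
The involution acts non-trivially on the normalization $\PP^1$ of $T$, and the
two fixed points map to $Y_t^\circ$. Let $\alpha\in\Lambda$. This class is
invariant, $H^1(M_t^\circ,\ZZ)=0$ and $H^3(\ZZ/2\ZZ,\ZZ)=0$. So $\alpha$ lifts to
equivariant cohomology, that is, it is the Chern class of an equivariant
topological line bundle on $M_t^\circ$. As $Y_t^\circ$ is connected, $\kappa$
acts with the same sign on the fibres over the two fixed points. Hence the degree
of the bundle on $\PP^1$ is even.
\qed

\section{Rational curves on the quotient}

\subsection{Large families}\label{large}
Let $V$ be a smooth quasi-projective sixfold which is not uniruled, with a
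symplectic form $\sigma$. Consider a family of stable maps of genus zero to $V$,
with irreducible base $B$. We only care about its general member, so we freely
replace $B$ by a smooth variety which dominates it. The total curve is then a
union of copies of $\PP^1\times B$, glued along sections. The pull-back of
$\sigma$ to each copy comes from a two form on $B$. Because of the gluing this
form, which we denote by $\sigma_B$, is the same for all copies. So if
$x:B\to V$ selects a point on each curve, then
\begin{equation}\label{point}
x^*\sigma=\sigma_B.
\end{equation}

Let $W$ be the variety swept out by a non-contracted component. At a general
point of $W$, the form $\sigma_{|W}$ has the same rank as $\sigma_B$, and the
tangent line of the curve lies in its kernel. As $\dim W\leq5$, the rank of
$\sigma_B$ is at most four, and it is four if and only if $W$ is a divisor. In
that case we call the family {\it large}. Thus in a large family {\em every}
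non-contracted component sweeps out a divisor. By (\ref{point}), the general
member of a large family is disjoint from any given subvariety of dimension at
most three.

If a prime divisor $D$ is swept out by rational curves, these are the closures of
the leaves of the {\it characteristic foliation} $\ker(\sigma_{|D})$. So there is
exactly one such curve through a general point of $D$. These curves form a four
dimensional family, the {\it ruling} of $D$, on whose base the two form is
generically non-degenerate.

We call a large family {\it good} if each component of its general member maps
birationally onto its image and if different components sweep out different
divisors.

\subsection{Lemma}\label{dimension}
The image of a good family in the space of stable maps to $V$ is dense in an
irreducible component $K$ of dimension four, and $\sigma_K$ is generically
non-degenerate.

\ts
The general member of the family has no automorphisms, so we work in the open
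subset where there is a universal curve. Let $D_1,\ldots,D_k$ be the divisors
swept out by the $k$ components, and let $K$ be an irreducible component of the
space of stable maps which contains the family. The general member of $K$ has at
most $k$ components. Each non-contracted one sweeps out an irreducible variety of
dimension at most five, and the closures of these varieties contain all the
$D_i$. So there are exactly $k$ components, and they map onto general curves in
the rulings of $D_1,\ldots,D_k$. Comparing degrees, we see that they do so
birationally.

Let $B_i$ be the base of the ruling of $D_i$. The rational map
$K\dashrightarrow B_1\times\ldots\times B_k$ is generically finite onto its
image, because distinct irreducible curves meet in finitely many points. Each map
$K\dashrightarrow B_i$ is dominant and pulls $\sigma_{B_i}$ back to $\sigma_K$.
So at a general point the differentials of these $k$ maps all have the same
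kernel, namely $\ker\sigma_K$. This kernel must be zero, hence $\dim K=4$. The
given family has rank four, so its image is dense in $K$.
\qed

\subsection{Lemma}\label{classes}
Let $D$ be a prime divisor with a ruling in a projective manifold of
$K3^{[3]}$-type, and let $c$ be the class of a general curve in the ruling. Then
$c$ is a positive multiple of $[D]$, and $c^2\geq-2$.

\ts
This is well known (cf.\ \cite{CMP}), we recall the argument. Let $\alpha$ be a
class of type $(1,1)$. Integrating first along the ruling, we find that
$\int_D\alpha\,\sigma^2\bar\sigma^2$ is a fixed positive multiple of
$(\alpha,c)$. By the Fujiki relation it is also a fixed positive multiple of
$(\alpha,D)$. This proves the first statement.

By \ref{large}, the general curve of the ruling lifts to the smooth locus of the
normalization of $D$. There it is free and it moves in a family of dimension
four, so it has canonical degree $-2$. As the conductor is effective, adjunction
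gives $(D,c)\geq-2$. If $c^2<0$, then $(D,c)<0$ and $(D,D)\leq-2$, hence
$c^2=(D,c)^2/(D,D)\geq-2$.
\qed

\subsection{Proposition}\label{deform}
Let $t\in\Delta$ be such that $X_t$ is projective. Let $g:C\to N_t$ be a general
member of a good family, with $\gamma:=\cl(g_*C)\neq0$. Assume that $g$ meets
$E_t$ transversally at a smooth point $x$ of $C$, and let $y\in Y_t^\circ$ be the
image of $g(x)$.

Then for every $s\in\Delta_\gamma$ close to $t$ and every $y'\in Y_s^\circ$ close
to $y$, there is a small deformation of $g$ to a stable map to $N_s$ which meets
$E_s$ transversally at a smooth point lying over $y'$.

\ts
Let $\mathrm{Def}(g)$ be the reduced germ of the space of deformations of $g$ as
a stable map to $\cN$. The manifold $\cN$ has dimension $20$ and its canonical
bundle has degree zero on $C$. So every component of $\mathrm{Def}(g)$ has
dimension at least $20-3=17$. Each deformation lies in a fibre $N_s$ and gives a
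cycle of class $2\gamma$ on $X_s$, thus $s\in\Delta_\gamma$. The transversal
intersection point $x$ deforms uniquely, so we get a map of germs
$$
ev:\mathrm{Def}(g)\lra\bigcup_{s\in\Delta_\gamma}Y_s^\circ
$$
to a manifold of dimension $13+4=17$.

By Lemma \ref{dimension}, and because $g$ is general, the part of
$\mathrm{Def}(g)$ over $t$ is the germ of $K$ at a smooth point where $\sigma_K$
is non-degenerate. On this germ $ev^*\sigma_{Y_t}=\sigma_K$ by (\ref{point}).
Hence $g$ is isolated in its fibre of $ev$. So $ev$ is finite, and by the
dimension estimate its image contains a neighbourhood of $y$.
\qed

\subsection{Lemma}\label{elliptic}
There is a connected neighbourhood $U_0$ of $0$ in $\Delta_f$ with the following
property. If $t\in U_0$ and $X_t$ is projective, then $N_t$ contains a ruled
prime divisor whose general curve $R$ is smooth, meets $E_t$ transversally in
four points, and has $\cl(R)=f$.

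\ts
First let $t=0$. Let $C\in\rho^*|-K_\Sigma|$ be general, so $C$ is a ramified
double cover of an elliptic curve $C'$. Then $A=\rho^*J(C')\subset J(C)$ is an
elliptic curve with $\Theta\cdot A=2$. For $y\in P$ and $a\in A$ we have
$$
\kappa(y+a)=y-a.
$$
So the curve $y+A$ is invariant, and it meets $Y_0$ in the four points $y+A[2]$,
where its tangent line is anti-invariant. Its image $R$ in $N_0$ is thus a smooth
rational curve which meets $E_0$ transversally in four points. By (\ref{theta})
the class of $y+A$ is $2f$, so $\cl(R)=f$. As $J(C)=P+A$ and $C$ moves in a
plane, the curves $R$ sweep out a divisor.

Now apply Proposition \ref{deform}. For $t\in\Delta_f$ close to $0$ we get such
curves in $N_t$, meeting $E_t$ over all points of a non-empty open subset of
$Y_t$. If $X_t$ is projective, one of the irreducible algebraic families of these
curves dominates $Y_t$, and it is large by (\ref{point}).
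\qed

\subsection{The curves $\tilde R$}\label{tildeR}
The curve $\tilde R:=\beta(\pi^{-1}R)\subset X_t$ is irreducible, of geometric
genus one and of class $2f$. These curves sweep out a divisor in $X_t$. They are
leaves of its characteristic foliation, since $\beta$ and $\pi$ are generically
\'etale and respect the two forms. In particular the general $\tilde R$ is not
contained in any given divisor of $X_t$ which is ruled by rational curves.

\section{Thirteen dimensional families and coisotropic divisors}

\subsection{Lemma}\label{lattice}
Let $h'\in\Lambda^*$ be primitive and let $n_0>0$. Then there is a
$g\in O^+(\Lambda)$ such that $h=g(h')$ has the following properties:
\begin{enumerate}
\item $n:=(h,f)\geq n_0$;
\item $\ZZ h+\ZZ f$ is a primitive subgroup of $\Lambda^*$;
\item $U_0\cap\Delta_h$ is not empty.
\end{enumerate}

\ts
As $(f,\Lambda)=\ZZ$, there is an isotropic $e\in\Lambda$ with $(e,f)=1$. Let
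$\Lambda_1=\langle e,f\rangle^\perp$, and let $\omega_0\in\Lambda_\CC$ represent
the base point. For $x\in\Lambda_1$ we may replace $e$ by $e+x-(x^2/2)f$, which
adds $(\omega_0,x)$ to $(\omega_0,e)$. The group
$(\omega_0,\Lambda_1)=(\omega_0,f^\perp)$ contains $(\omega_0,T_{S_0})$, where
$T_{S_0}$ is the transcendental lattice. This last group is dense in $\CC$:
otherwise $\mathrm{Re}(z\omega_0)$ would lie in $T_{S_0}^*$ for some
$z\in\CC^*$, which we excluded in \ref{prym}. So we can choose $e$ with
$(\omega_0,e)$ so small that
$$
\eta:=\omega_0-(\omega_0,e)f\;\in(\Lambda_1)_\CC
$$
defines a point of $U_0$.

The even lattice $\Lambda_1$ has signature $(2,12)$ and its discriminant group
has eight generators. So $\Lambda_1=U\oplus\Lambda_2$ by
\cite[Corollary 1.13.5]{Ni}. Let $e_1,f_1$ be the standard basis of this copy of
$U$, and choose $u\in\Lambda_2^*$ with $u\equiv h'\bmod\Lambda$. Then
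$m=(h'^2-u^2)/2$ is an integer. For an integer $n\geq n_0$ we put
$$
h_1=e_1+mf_1+u,\qquad h=h_1+ne.
$$
Then (1) and (2) hold. The primitive vectors $h,h'\in\Lambda^*$ have the same
square and the same class in $\Lambda^*/\Lambda$, and $\Lambda$ contains $U^2$.
By Eichler's criterion (\cite[Proposition 3.3]{GHS}) they are in the same orbit
of $O^+(\Lambda)$. Finally
$$
\eta-\frac{(\eta,h_1)}{n}\,f
$$
is a period which is orthogonal to $f$ and $h$, and it lies in $U_0$ if $n$ is
large.
\qed

\subsection{The choice of $h$}\label{choice}
Reducing modulo the definite lattice $\Lambda^\perp$, we find a constant
$c_0\geq0$ such that every $x\in\Lambda^*$ has a lift $\alpha\in H_2(X,\ZZ)$ with
$p(\alpha)=x$ and $\alpha^2\geq x^2-c_0$. From now on we fix a primitive
$h\in\Lambda^*$ with $h^2>0$ which has the properties (2) and (3) of Lemma
\ref{lattice} and satisfies
$$
n=(h,f)\;\geq\;\max(c_0+2,\;h^2+4).
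$$
By that lemma, every $O^+(\Lambda)$-orbit of primitive vectors of positive square
in $\Lambda^*$ contains such an $h$. We also fix a very general point
$t\in U_0\cap\Delta_h$. Then $X_t$ is projective, and the classes of type $(1,1)$
in $\Lambda^*$ are exactly those in $\ZZ h+\ZZ f$.

\subsection{Lemma}\label{tail}
There is a ruled prime divisor $D\subset X_t$ whose general curve $T$ satisfies
$p[T]=bh-f$ for an integer $b\geq1$.

\ts
Let $\lambda$ be the integer with $3n\leq\lambda h^2<3n+h^2$. Then
$$
(\lambda h-f)^2=\lambda(\lambda h^2-2n)\geq n\geq c_0+2.
$$
So $\lambda h-f$ has a lift $\alpha\in H_2(X_t,\ZZ)$ with $\alpha^2\geq2$. This
class is of type $(1,1)$, and it is primitive because $p(\alpha)$ is. It lies in
the positive cone, since $(\alpha,f)>0$ and $2f$ is the class of a curve.

We use the following result (\cite[Theorem 1.2 and Remark 1.5(i)]{CMP}): on a
projective manifold of $K3^{[k]}$-type, a primitive curve class of square at
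least $k-1$ which is proportional to an ample class is the class of a family of
stable maps of genus zero sweeping out a divisor. It applies to the very general
deformation of $X_t$ on which $\alpha$ stays of type $(1,1)$. Spaces of stable
maps are proper and fibre dimension is upper semicontinuous. So $X_t$ itself
carries a large family of stable maps of class $\alpha$.

Write $\alpha=\sum c_i$, where the $c_i$ are the classes of the irreducible
curves in the image of a general member, repeated according to multiplicity. By
\ref{large} each of these curves lies in $M_t^\circ$ and is a general curve in
the ruling of a prime divisor $D_i$. We have
$$
p(c_i)=b_ih-a_if,\qquad a_i,b_i\in\ZZ,\qquad\sum a_i=1,\qquad\sum b_i=\lambda.
$$
By \ref{tildeR} we have $D_i\cdot\tilde R\geq0$, so Lemma \ref{classes} gives
$b_in=(c_i,f)\geq0$. If $b_i=0$ then $a_i<0$, because
$2p(c_i)=c_i+\kappa_*c_i$ and $2f$ are both classes of curves.

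Suppose that $a_i\geq1$, so $b_i\geq1$. As $\Lambda^\perp$ is negative definite,
Lemma \ref{classes} gives
$$
b_i(b_ih^2-2a_in)=p(c_i)^2\geq c_i^2\geq-2,
$$
hence $b_ih^2\geq2a_in-2\geq a_i(2n-2)$. Let $a$ be the sum of the positive
$a_i$. Then $a\geq1$ and
$$
a(2n-2)\leq\lambda h^2<3n+h^2\leq2(2n-2).
$$
So $a=1$, and the curve with $a_i=1$ is the one we want.
\qed

\subsection{Reductions}
Let $D$ be a prime divisor in a symplectic sixfold $X$. We say that a symplectic
fourfold $Y$ is a {\it reduction} of $D$ if there is a variety $Z$ with dominant
rational maps to $Y$ and to $D$, such that the pull-backs of $\sigma_Y$ and
$\sigma_X$ agree up to a non-zero constant. The image of $Z$ in $Y\times X$ is
isotropic for a symplectic form, so its dimension is at most five. Replacing $Z$
by this image, we may assume that $\dim Z=5$. Then $Z\dashrightarrow D$ is
generically finite and the general fibre of $Z\dashrightarrow Y$ is a curve.

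\subsection{Proposition}\label{coisotropic}
There is a neighbourhood $U_1$ of $t$ in $\Delta_h$ such that, for all
$s\in U_1$, the orbifold $Y_s$ is a reduction of a prime divisor in $X_s$.

\ts
Let $R$, $\tilde R$ be as in \ref{elliptic}, \ref{tildeR}, and let $D$, $T$ be as
in Lemma \ref{tail}. The general $T$ lies in $M_t^\circ$ and not in $Y_t$. As
$bh-f$ is primitive, Lemma \ref{parity} shows that $\kappa(T)\neq T$. So $T$ maps
birationally onto a curve $T'\subset N_t$ with $\cl(T')=bh-f$. The curves $R$,
the curves $T'$ and the fibres of $E_t$ are the rulings of three prime divisors
in $N_t$. These divisors are distinct, because the three classes $f$, $bh-f$, $0$
are distinct.

By Lemma \ref{classes}, $D\cdot\tilde R$ is a positive multiple of $(T,f)=bn>0$.
So each $\tilde R$ contains a point $w\in D$. The closure $\bar B$ of the ruling
of $D$ in the space of stable maps to $X_t$ has dimension four, and its curves
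cover all of $D$. Hence there is an irreducible variety of triples $(R,w,T)$,
with $T\in\bar B$ and $w\in\tilde R\cap T$, which dominates the family of the
curves $R$. By (\ref{point}) the two forms defined on this variety by the $R$'s
and by the $T$'s are both equal to $w^*\sigma$. The first one has rank four, so
the variety also dominates $\bar B$. Thus in a general triple both $R$ and $T$
are general.

If $w\notin Y_t$, then $R$ and $T'$ meet at the image of $w$ and we glue them
there. If $w\in Y_t$, both curves meet the fibre $F$ of $E_t$ over $w$. If they
do so in the same point we again glue them there, and otherwise we take the chain
$R\cup F\cup T'$. In all cases we get a good family of stable maps to $N_t$, with
class
$$
f+(bh-f)=bh.
$$
There is only one node on $R$. So at least three of the points of $R\cap E_t$ are
smooth points of the chain, and Proposition \ref{deform} applies with
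$\Delta_\gamma=\Delta_h$.

For $s\in\Delta_h$ close to $t$ we thus get stable maps to $N_s$ with a smooth
point at which they meet $E_s$ transversally, and the images of these points fill
an open subset of $Y_s$. As $X_s$ is projective, there is an irreducible
algebraic family of such pointed maps whose base $B$ dominates $Y_s$. By
(\ref{point}), $\sigma_B$ is the pull-back of $\sigma_{Y_s}$, so the family is
large. The components through the marked point give a map
$\PP^1\times B\to N_s$ onto a dense subset of a divisor, which is different from
$E_s$ by transversality. Let $Z$ be a component of
$(\PP^1\times B)\times_{N_s}\tilde M_s$ which dominates $\PP^1\times B$. Then $Z$
dominates $Y_s$ and a prime divisor of $X_s$, and both symplectic forms pull back
to $\sigma_B$.
\qed

\section{Correspondences with squares of K3 surfaces}

\subsection{Symplectic correspondences}\label{correspondence}
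Let $Y$ be an orbifold of Nikulin type and let $S$ be a K3 surface. We write
$\sigma_i$ for the pull-back of $\sigma_S$ from the $i$-th factor of a power of
$S$. We say that $Y$ {\it corresponds to $S^2$} if there is a closed irreducible
fourfold $Z\subset Y\times S\times S$, mapping onto $Y$, on which
$$
\sigma_Y=a\sigma_1+b\sigma_2
$$
for some $a,b\in\CC$. As $\sigma_Y$ has rank four, it follows that $ab\neq0$ and
that $Z$ maps onto $S\times S$. This property only depends on the bimeromorphic
class of $Y$.

\subsection{Proposition}\label{k3}
Let $X$ be a projective manifold of $K3^{[3]}$-type with Picard number at least
five. Let $D_1,D_2\subset X$ be prime divisors, possibly equal, with
$(D_1+D_2)^2>0$, and assume that $Y$ is a reduction of both. Then $Y$ corresponds
to $S^2$ for a projective K3 surface $S$ whose rational transcendental lattice is
Hodge isometric to the one of $X$.

\ts
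We first show that $Y$ is a reduction of a prime divisor in $S^{[3]}$, for such a
K3 surface $S$.

By \cite[section 9]{Ma1}, $H^2(X,\ZZ)$ is in a natural way the complement of a
Hodge class $v_1$, with $v_1^2=4$, in a weight two Hodge structure
$\tilde\Lambda$ on the Mukai lattice, and the pair $(\tilde\Lambda,v_1)$
determines $X$ up to birational equivalence (\cite[Corollary 9.9]{Ma1}). By
Meyer's theorem $NS(X)$ contains a primitive isotropic class. We choose
coordinates in $\tilde\Lambda$ in which this class is $(0,0,1)$. Then
$$
v_1=(0,H_1,\chi),\qquad\sigma_X=(0,\sigma_S,z),
$$
where $\sigma_S$ is the period of a K3 surface $S$ and $H_1\in NS(S)$ has square
four. So $S$ is projective, and after a change of its marking $H_1$ is nef. As
$NS(X)$ is non-degenerate it contains a class $(r,c,s)$ with $r\neq0$, and then
$z=(c/r)\sigma_S$. Thus $\tilde\Lambda$ is the Hodge structure of $S$ twisted by
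the rational $B$-field $c/r$, and $X$ and $S$ have Hodge isometric rational
transcendental lattices.

If $|H_1|$ has base points, there is an elliptic curve $F$ on $S$ with $FH_1=1$
(\cite{SD}). Then $(0,F,0)$ is an isotropic Hodge class which has product one
with $v_1$. In that case $X$ is birational to the Hilbert cube of a K3 surface
(\cite[Proposition 5]{Ad}), which we take as our $S$. A birational map between
hyperk\"ahler manifolds is an isomorphism in codimension one, so we are done.

Otherwise the general curve in $|H_1|$ is smooth of genus three. After twisting
$v_1$ by a line bundle if necessary, there is a general polarization for $v_1$.
The moduli space of stable twisted sheaves with Mukai vector $v_1$ is then of
$K3^{[3]}$-type, with the same pair $(\tilde\Lambda,v_1)$
(\cite[Theorems 3.16, 3.19]{Y2}, cf.\ \cite[Proposition 4.1]{Hu2}). So we may
assume that $X$ is this moduli space. Let $f_1$ be the pull-back of the
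hyperplane class under the support map $X\to|H_1|$. As $f_1$ is isotropic and
$(D_1+D_2)^2>0$, we have $(D_i,f_1)\neq0$ for some $i$. By the Fujiki relation
this $D_i$ has non-zero degree on the general fibre, so it dominates $|H_1|$.

Let $J^d$ be the relative Picard variety of degree $d$ of the smooth curves in
$|H_1|$. The generic fibres of $X$ and of $J^3$ are torsors of finite order under
the generic fibre of $J^0$. Hence over a dense open subset of $|H_1|$ there are
finite \'etale maps
$$
X\lra J^0\longleftarrow J^3.
$$
The varieties $J^0$ and $J^3$ are open in moduli spaces of $K3^{[3]}$-type, with
Mukai vectors $(0,H_1,-2)$ and $(0,H_1,1)$. On each of the three compact
manifolds the holomorphic two form is unique up to a constant, so both maps
respect the two forms up to a constant. Taking the image of $D_i$ in $J^0$ and a
component of its inverse image in $J^3$, we get a prime divisor in $J^3$ of which
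$Y$ is a reduction. Finally $J^3$ is birational to $S^{[3]}$, since three general
points lie on a unique curve of $|H_1|$ and a general line bundle of degree three
on that curve has a unique effective divisor.

So let $Y$ be a reduction of $D\subset S^{[3]}$, by means of a smooth projective
fivefold $Z$. We scale $\sigma_Y$ so that the constant is one. If $D$ is the
exceptional divisor of the Hilbert-Chow map, the restriction of the symplectic
form to $D$ is the pull-back of $2\sigma_1+\sigma_2$ from $S\times S$. A general
very ample divisor in $Z$ then gives the correspondence.

For any other $D$ we can order the three points, after replacing $Z$ by a
generically finite cover. We get a morphism $Z\to S^3$, generically finite onto
its image, with
$$
\sigma_Y=\sigma_1+\sigma_2+\sigma_3\qquad\text{on}\ Z.
$$
The general fibre of $Z\dashrightarrow Y$ is a curve which is not contracted in
$S^3$, so we may assume that it is not contracted in the third factor. The
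inverse image of a general very ample curve in that factor thus has a four
dimensional component which dominates $Y$. On this component $\sigma_3=0$, and
its image in $Y\times S\times S$ is the correspondence.
\qed

\subsection{Varying the period}\label{varying}
Let $\cM$ be the component of the moduli space of marked orbifolds which contains
the $Y_s$, $s\in\Delta$. Let $\Omega_h$ be the connected component of
$\Omega\cap h^\perp$ which contains the point $t$ chosen in \ref{choice}. Let
$$
j:h^\perp\lra(U^3\oplus E_8(-1)^2)_\QQ\qquad(h^\perp\subset\Lambda_\QQ)
$$
be an isometric embedding. For $s\in\Omega_h$ we denote by $S_{j,s}$ the K3
surface with period $j(s)$. As $h^\perp$ has signature $(2,13)$, this surface is
projective and its Picard number is at least seven. Let $\cG_j$ be the set of
those $s\in\Omega_h$ for which the orbifolds in $\cM$ with period $s$ correspond
to $S_{j,s}^2$. By \ref{torelli}(2) it does not matter which of these orbifolds
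one takes.

\subsection{Proposition}\label{spread}
The set $\cG_j$ is either meagre or equal to $\Omega_h$.

\ts
As $\Omega_h$ is connected, it suffices to prove this alternative for the
intersection of $\cG_j$ with a small ball $V$ around an arbitrary point. Over $V$
we have a family of marked orbifolds in $\cM$, which we again denote by $Y_s$,
and a family of marked K3 surfaces $S_s=S_{j,s}$. We choose their two forms
holomorphically in $s$ and such that their classes correspond under $j$.

Assume that $\cG_j\cap V$ is not meagre. For $s$ outside a meagre set, the Hodge
structure on $h^\perp$ is simple with endomorphism algebra $\QQ$. If such an $s$
lies in $\cG_j$, with correspondence $Z$, the three pull-backs to a resolution
$\tilde Z$ define a morphism of Hodge structures
$h^\perp\otimes\QQ^3\to H^2(\tilde Z,\QQ)$. Its kernel is $h^\perp\otimes W$ for
a subspace $W\subset\QQ^3$, and $(1,-a,-b)\in W_\CC$. So $W$ contains a rational
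vector with first coordinate one, and we may take $a,b\in\QQ$.

There are countably many choices for $a,b\in\QQ$ and for the class
$\zeta=[Z]\in H_8(Y_s\times S_s^2,\ZZ)$. So one choice occurs for a non-meagre
set of $s\in V$. Put $\eta_s=\sigma_{Y_s}-a\sigma_1-b\sigma_2$. The cap product
$\zeta\cap[\eta_s]$ is holomorphic in $s$ and vanishes on a non-meagre set, hence
it vanishes for all $s\in V$.

The fibres $Y_s\times S_s^2$ carry K\"ahler forms $\theta_s$ which vary
continuously with $s$. So the effective cycles of class $\zeta$ have locally
bounded volume, and the relative space of such cycles is proper over $V$
(cf.\ \cite{Fu1}). Its image is a non-meagre closed analytic subset, so it is all
of $V$. Now let $s\in V$ be arbitrary and let $\sum m_iZ_i$ be an effective cycle
of class $\zeta$ in $Y_s\times S_s^2$. Then
$$
\sum m_i\int_{Z_i}\eta_s\wedge\bar\eta_s\wedge\theta_s^2=0.
$$
All integrals are non-negative, so they are all zero. Since $\zeta$ has positive
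degree over $Y_s$, some $Z_i$ maps onto $Y_s$, and $\eta_s$ vanishes on this
$Z_i$. Thus $s\in\cG_j$.
\qed

\subsection{Theorem}\label{main}
Let $Y$ be a projective orbifold of Nikulin type, with symplectic form
$\sigma_Y$. Then there are a projective K3 surface $S$ of Picard number at least
seven, a smooth projective fourfold $\Gamma$ and generically finite surjective
morphisms $\phi:\Gamma\to Y$, $\psi:\Gamma\to S\times S$ such that
$$
\phi^*\sigma_Y=\psi^*(a\,pr_1^*\sigma_S+b\,pr_2^*\sigma_S)\qquad(a,b\in\CC^*).
$$

\ts
As $Y$ is a deformation of $Y_0$, it has a marking with which it lies in $\cM$.
Let $h'\in\Lambda^*$ be the primitive vector on the ray of an ample class. By
\ref{torelli}(3) and Lemma \ref{lattice} we can change the marking, within $\cM$,
so that $h'$ becomes a vector $h$ as in \ref{choice}.

The period of $Y$ then lies in $\Omega_h$. In fact, $f$ is nef on $Y_0$, so it
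lies in the closure of the positive cone of $Y_t$. As $(h,f)>0$, the class $h$ is
in the positive cone of both $Y_t$ and $Y$. The orientation given by the real and
imaginary parts of the period and by the positive cone is constant on $\cM$.
Hence the two periods are in the same component of $\Omega\cap h^\perp$.

Let $s$ be a very general point of the open set $U_1$ of Proposition
\ref{coisotropic}. Then $X_s$ has Picard number eight and rational transcendental
lattice $h^\perp$, and $Y_s$ is a reduction of a prime divisor $D\subset X_s$. As
$\kappa$ is symplectic, $Y_s$ is also a reduction of $\kappa(D)$. By Lemma
\ref{action} the class of $D+\kappa(D)$ lies in $\Lambda$. So it is a non-zero
multiple of $h$ and its square is positive. Proposition \ref{k3} now shows that
$s\in\cG_j$ for some $j$.

There are only countably many embeddings $j$, so one of the sets $\cG_j$ is not
meagre. By Proposition \ref{spread} it is all of $\Omega_h$. Thus $Y$ corresponds
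to $S^2$, with $S$ as in \ref{varying}, and we take for $\Gamma$ a resolution of
the correspondence.
\qed

\subsection{Triangle varieties}
We recall two definitions from \cite{Vo1}. A divisor in $Y$ is
{\it algebraically coisotropic} if the leaves of its characteristic foliation are
algebraic. A {\it triangle variety} is a subvariety of $Y^3$ which is Lagrangian
for the sum of the three symplectic forms, dominates each factor, and is
generically finite onto its image in each product of two factors.

\subsection{Corollary}\label{corollary}
A projective orbifold of Nikulin type is surface decomposable, it is covered by
Lagrangian surfaces and by algebraically coisotropic divisors, and it has a
triangle variety.

\ts
The first statement is Theorem \ref{main}, and the others follow as in
\cite[Proposition 0.8]{Vo1}. Let $C_1,C_2$ be general curves in a very ample
linear system on $S$. The components of $\phi(\psi^{-1}(C_1\times C_2))$ and of
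$\phi(\psi^{-1}(C_1\times S))$ which come from the \'etale locus of $\phi$ and
$\psi$ are Lagrangian surfaces and algebraically coisotropic divisors
respectively. They pass through the general point of $Y$, so together with their
limits they cover $Y$.

As its Picard number is at least five, $S$ has a genus one fibration. Let $L$ be
a line bundle of degree $m>0$ on the fibres. The triples $(x,y,z)$ in a smooth
fibre with $m(x+y+z)\sim3L$ form the inverse image of the relation $x+y+z=0$ on
the Jacobian K3 surface, under the rational map $x\mapsto mx-L$. So a component
$Q$ of their closure is a triangle variety of $S$, and $Q\times Q$ is one of
$(S\times S,a\sigma_1+b\sigma_2)$. It dominates each factor, so $\psi^3$ and
$\phi^3$ are \'etale at the points of $\Gamma^3$ over its general point. Hence a
component of $\phi^3((\psi^3)^{-1}(Q\times Q))$ is a triangle variety of $Y$.
\qed

\begin{thebibliography}{CGKK}

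\bibitem[Ad]{Ad} N.\ Addington,
{\it On two rationality conjectures for cubic fourfolds},
Math.\ Res.\ Lett.\ {\bf 23} (2016) 1--13.

\bibitem[AV]{AV} E.\ Amerik, M.\ Verbitsky,
{\it Rational curves on hyperk\"ahler manifolds},
Int.\ Math.\ Res.\ Not.\ (2015) 13009--13045.

\bibitem[BL]{BL} B.\ Bakker, C.\ Lehn,
{\it A global Torelli theorem for singular symplectic varieties},
J.\ Eur.\ Math.\ Soc.\ {\bf 23} (2021) 949--994.

\bibitem[BM]{BM} A.\ Bayer, E.\ Macr\`i,
{\it MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones,
Lagrangian fibrations},
Invent.\ Math.\ {\bf 198} (2014) 505--590.

\bibitem[BMM]{BMM} S.\ Brandhorst, G.\ Menet, S.\ Muller,
{\it Automorphisms of Nikulin-type orbifolds},
eprint arXiv:2411.04668.

\bibitem[CGKK]{CGKK} C.\ Camere, A.\ Garbagnati, G.\ Kapustka, M.\ Kapustka,
{\it Projective orbifolds of Nikulin type},
Algebra Number Theory {\bf 18} (2024) 165--208.

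\bibitem[Ca]{Ca} R.\ Carini,
{\it Irreducible symplectic varieties via K3-del Pezzo double covers},
eprint arXiv:2606.18357.

\bibitem[CMP]{CMP} F.\ Charles, G.\ Mongardi, G.\ Pacienza,
{\it Families of rational curves on holomorphic symplectic varieties and
applications to zero-cycles},
eprint arXiv:1907.10970.

\bibitem[Fu1]{Fu1} A.\ Fujiki,
{\it Closedness of the Douady spaces of compact K\"ahler spaces},
Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 14} (1978) 1--52.

\bibitem[Fu2]{Fu2} A.\ Fujiki,
{\it On primitively symplectic compact K\"ahler V-manifolds of dimension four},
in: Classification of algebraic and analytic manifolds (Katata, 1982),
Progr.\ Math.\ 39, Birkh\"auser, 1983, 71--250.

\bibitem[GHS]{GHS} V.\ Gritsenko, K.\ Hulek, G.K.\ Sankaran,
{\it Abelianisation of orthogonal groups and the fundamental group of modular
varieties},
J.\ Algebra {\bf 322} (2009) 463--478.

\bibitem[Hu1]{Hu1} D.\ Huybrechts,
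{\it Compact hyperk\"ahler manifolds: basic results},
Invent.\ Math.\ {\bf 135} (1999) 63--113; erratum {\bf 152} (2003) 209--212.

\bibitem[Hu2]{Hu2} D.\ Huybrechts,
{\it The K3 category of a cubic fourfold},
Compos.\ Math.\ {\bf 153} (2017) 586--620.

\bibitem[HM]{HM} D.\ Huybrechts, D.\ Mattei,
{\it The special Brauer group and twisted Picard varieties},
eprint arXiv:2310.04032.

\bibitem[LMP]{LMP} C.\ Lehn, G.\ Mongardi, G.\ Pacienza,
{\it Deformations of rational curves on primitive symplectic varieties and
applications},
eprint arXiv:2103.16356.

\bibitem[Ma1]{Ma1} E.\ Markman,
{\it A survey of Torelli and monodromy results for holomorphic-symplectic
varieties},
in: Complex and differential geometry, Springer Proc.\ Math.\ 8, 2011, 257--322.

\bibitem[Ma2]{Ma2} E.\ Markman,
{\it Lagrangian fibrations of holomorphic-symplectic varieties of
$K3^{[n]}$-type},
eprint arXiv:1301.6584.

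\bibitem[MT]{MT} D.\ Markushevich, A.S.\ Tikhomirov,
{\it New symplectic V-manifolds of dimension four via the relative compactified
Prymian},
Internat.\ J.\ Math.\ {\bf 18} (2007) 1187--1224.

\bibitem[Me1]{Me1} G.\ Menet,
{\it Beauville-Bogomolov lattice for a singular symplectic variety of
dimension 4},
J.\ Pure Appl.\ Algebra {\bf 219} (2015) 1455--1495.

\bibitem[Me2]{Me2} G.\ Menet,
{\it Global Torelli theorem for irreducible symplectic orbifolds},
J.\ Math.\ Pures Appl.\ {\bf 137} (2020) 213--237.

\bibitem[MR]{MR} G.\ Menet, U.\ Rie\ss,
{\it On the K\"ahler cone of irreducible symplectic orbifolds},
eprint arXiv:2009.04873.

\bibitem[MM]{MM} S.\ Mori, S.\ Mukai,
{\it The uniruledness of the moduli space of curves of genus 11},
in: Algebraic geometry (Tokyo/Kyoto, 1982), LNM 1016, Springer, 1983, 334--353.

\bibitem[Na]{Na} G.\ Nanni,
{\it Monodromy of Nikulin orbifolds},
eprint arXiv:2503.14441.

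\bibitem[Ni]{Ni} V.V.\ Nikulin,
{\it Integral symmetric bilinear forms and some of their applications},
Math.\ USSR Izv.\ {\bf 14} (1980) 103--167.

\bibitem[SD]{SD} B.\ Saint-Donat,
{\it Projective models of K3 surfaces},
Amer.\ J.\ Math.\ {\bf 96} (1974) 602--639.

\bibitem[Vo1]{Vo1} C.\ Voisin,
{\it Triangle varieties and surface decomposition of hyper-K\"ahler manifolds},
eprint arXiv:1810.11848.

\bibitem[Vo2]{Vo2} C.\ Voisin,
{\it On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler
varieties},
Adv.\ Math.\ {\bf 396} (2022) 108108.

\bibitem[Y1]{Y1} K.\ Yoshioka,
{\it Moduli spaces of stable sheaves on abelian surfaces},
Math.\ Ann.\ {\bf 321} (2001) 817--884.

\bibitem[Y2]{Y2} K.\ Yoshioka,
{\it Moduli spaces of twisted sheaves on a projective variety},
in: Moduli spaces and arithmetic geometry, Adv.\ Stud.\ Pure Math.\ 45, 2006,
1--30.

\end{thebibliography}
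\end{document}
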